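\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bq}{\mathbf{q}}

\begin{document}

\title{Sharp Bounds on Screening in the Quasi--Static Weak--Field Limit of Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quasi--static weak--field limit of gravity is usually read off from a truncated effective action. A recent renormalisation group analysis of this kind found a screened d'Alembertian and argued that it carries no ghost. We determine, without truncation, which static responses are compatible with causality and the absence of ghosts. We assume that the response vanishes at high frequency, but assume neither a derivative expansion nor boost invariance. Six sum rules yield necessary and sufficient conditions on the complete static metric response at any given wavenumber. They imply $G-G_\Phi\le 4(G_T-G_V)$, where $G_\Phi$, $G_V$, $G_T$ are the Newtonian, gravitomagnetic and tensor couplings at that wavenumber and $G$ is the coupling of long gravitational waves. Covariant metric actions have $G_T=G_V$, so no treatment of their time derivatives can make screening both causal and ghost--free. With boosts broken, we construct a causal, ghost--free linear theory in which the screened d'Alembertian is exact at all frequencies and the bound is saturated. We also show that screening requires helicity--one emission whenever long gravitational waves are luminal.
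\end{abstract}

\maketitle

\section{Introduction}

Quantum effects are often expected to weaken gravity at short distances. Nowak~\cite{Nowak} has argued that this happens at the infrared (IR) endpoint of the Functional Renormalisation Group (FRG) flow of any local, parity--even metric theory. He keeps four derivatives, projects onto the trace of the metric perturbation, and assumes that the truncation is stable. The resulting operator is a screened d'Alembertian $D_\ell$ with static Green's function $(1-e^{-r/\ell})/4\pi r$. Its second pole is argued to be harmless because higher time derivatives are suppressed in the quasi--static regime. Here we find all static responses that a causal, ghost--free endpoint can have at a given wavenumber. This decides when $D_\ell$ can occur.

There are two difficulties. First, the Newtonian potential is fixed by a constraint. Energy density cannot be varied independently of momentum density, so the sign of a residue in the Newtonian kernel does not by itself reveal a ghost. Second, a quasi--static expansion treats time and space differently. For a Lorentz--invariant propagator, the K\"all\'en--Lehmann representation shows that gravity cannot weaken without ghosts~\cite{DFG}. That argument is unavailable once time derivatives have been dropped or altered.

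Existing FRG calculations give graviton spectral functions, form factors and potentials within specific approximations~\cite{Bosma,Fehre,Assant,Knorr,Glaviano}. We instead use dispersion relations of the type introduced by Leontovich~\cite{Leontovich}, which need a light cone but no boost symmetry. The closest earlier results bound the static permittivity and permeability of electromagnetic media~\cite{Kirzhnits,CJSS}. Related methods constrain conformal superfluids~\cite{CJS}, scalar response functions~\cite{CLSZ} and individual dispersion branches~\cite{Heller,CMM,PS}. For gravity with a preferred frame, the conditions for a weakened force are known in particular families of Lagrangians~\cite{Gleyzes,Amendola}. We know of no earlier model--independent characterisation.

Section~II states the assumptions. In Section~III we show that the three helicity sectors close on a set of exact sum rules. Section~IV contains the main result, Theorem~\ref{thm:main}, which gives the exact range of the static couplings. One consequence is the sharp inequality
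\begin{equation}
G-G_\Phi(q)\le 4\,[G_T(q)-G_V(q)] .
\label{eq:screen}
\end{equation}
In Section~V we show that this rules out the ghost--free screening claimed in Ref.~\cite{Nowak} for covariant actions. We then realise $D_\ell$ exactly, with no ghost, in a theory with a preferred frame. Section~VI gives the static Green's functions.

\section{Setup and Assumptions}

We use signature $(-+++)$ and modes $e^{-i\omega t+i\bq\cdot\mathbf x}$, so that $\Box\to-p^2$ with $p^2=q^2-\omega^2$. The screened d'Alembertian is\footnote{Ref.~\cite{Nowak} writes $(1+\ell^2\Box)\Box$ together with $\Box\to p^2$. Our sign reproduces its momentum--space kernel and its static Green's function.}
\begin{equation}
D_\ell=(1-\ell^2\Box)\Box\;\to\;-p^2(1+\ell^2p^2).
\end{equation}
A conserved source couples to the metric perturbation through $\frac12h_{\mu\nu}T^{\mu\nu}$. We write $\rho=T^{00}$, $j_i=T^{0i}$ and $\theta=T_{ii}$. The object of study is the retarded response
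\begin{equation}
h_{\mu\nu}=16\pi\,K_{\mu\nu\alpha\beta}*T^{\alpha\beta}.
\end{equation}
In an FRG calculation, $K$ is obtained from the inverse Hessian of the effective action at $k\to0$. We call $K$ \emph{admissible} if it has the following properties in some gauge.

\begin{enumerate}
\item \textbf{Homogeneous, isotropic, parity--even response.} The kernel is real, symmetric under exchange of its index pairs, and invariant under spatial rotations and reflections.

\item \textbf{Causality.} It is a tempered distribution supported in the closed future light cone.

\item \textbf{No ghosts.} No source can extract energy from the unperturbed state. That is, every smooth, compactly supported, conserved source does work
\begin{equation}
W=\frac12\int d^4x\;T^{\mu\nu}\partial_th_{\mu\nu}\ge0 .
\label{eq:work}
\end{equation}
This property is also called passivity. It holds for ground states and thermal states in a Hilbert space of positive norm.

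\item \textbf{Quasi--static limit.} For real $\kappa\neq0$ and any $v<1$, $K(i\eta,q\mathbf e_3)$ has a finite limit as $\eta\downarrow0$ and $q\to\kappa$ with $|\im q|\le v\eta$.

\item \textbf{High--frequency decay.} For any $v<1$, $K(i\eta,q\mathbf e_3)\to0$ as $\eta\to\infty$ with $|q|\le v\eta$. No rate is required.

\item \textbf{Long waves couple.} A homogeneous traceless stress growing as $e^{\eta t}$ produces $h_{ij}=16\pi\cG(\eta)T_{ij}/\eta^2$, which defines $\cG$. We require
\begin{equation}
G\equiv\lim_{\eta\downarrow0}\cG(\eta)>0 .
\end{equation}
Lemma~\ref{lem:disp} shows that this limit exists.
\end{enumerate}

Nonlocal form factors, continua, dissipation and any number of extra fields are allowed. Some condition like Assumption~5 is unavoidable: a contact interaction $\rho^2$ does no work and shifts the static response by an arbitrary amount.

We use one standard consequence of Assumption~2~\cite{Vladimirov,CLSZ}. The transform $K(\omega,\bq)$ is holomorphic in the tube $d\equiv\im\omega-|\im\bq|>0$, where
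\begin{equation}
|K|\le C(1+|\omega|+|\bq|)^{N}d^{-N'}
\label{eq:tempered}
\end{equation}
for some constants $C,N,N'$. Its boundary value is the distributional Fourier transform.

\section{Closure of the helicity sectors}

\subsection{Form factors}

In the tube $\omega\ne0$, so conservation gives $j_i=T_{ij}q_j/\omega$ and $\rho=q_iT_{ij}q_j/\omega^2$, with $T_{ij}$ free. The gauge--invariant content of $K$ is the quadratic form $X=K_{\mu\nu\alpha\beta}T^{\mu\nu}T^{\alpha\beta}$ on such sources. We claim that
\begin{align}
X={}&\tfrac12g_\Phi\,\rho^2+g_\Psi\,\rho\theta+\tfrac12(g_P-g_T)\,\theta^2\nonumber\\
&-2g_V\,j_ij_i+g_T\,T_{ij}T_{ij},
\label{eq:form}
\end{align}
where the five form factors $g(\omega,q)$ are even in $q$ and holomorphic for $\im\omega>|\im q|$, including at $q=0$.

To see this, take $\bq=q\mathbf e_3$ with $q\neq0$ and set
\begin{equation}
u=\omega^2/q^2 .
\end{equation}
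A conserved source is then specified by $\rho$, $\theta$, the transverse current $j_a$ and the transverse traceless stress $t_{ab}$, with $a,b=1,2$. In these variables
\begin{align}
j_ij_i&=j_aj_a+u\rho^2,\\
T_{ij}T_{ij}&=t_{ab}t_{ab}+2u\,j_aj_a+u^2\rho^2+\tfrac12(\theta-u\rho)^2 .
\end{align}
The rotations and reflections that fix $\mathbf e_3$ force
\begin{equation}
X=A_2\,t_{ab}t_{ab}+2A_1\,j_aj_a+\tfrac12(\rho,\theta)A_0(\rho,\theta)^{\mathsf T},
\label{eq:channels}
\end{equation}
where the subscript is the helicity. This agrees with Eq.~\eqref{eq:form} precisely when
\begin{gather}
A_2=g_T,\qquad A_1=ug_T-g_V,\nonumber\\
A_0=\begin{pmatrix}g_\Phi-4ug_V+3u^2g_T&\;g_\Psi-ug_T\\ g_\Psi-ug_T&g_P\end{pmatrix}.
\label{eq:A}
\end{gather}
The unique solution is
\begin{gather}
g_T=A_2,\qquad g_V=uA_2-A_1,\nonumber\\
g_\Phi=u^2A_2-4uA_1+A_0^{11},\nonumber\\
g_\Psi=uA_2+A_0^{12},\qquad g_P=A_0^{22}.
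\label{eq:invert}
\end{gather}

It remains to check regularity at $q=0$. Expand $X$ in powers of $\bq$ at fixed $\omega$ and $T_{ij}$. Each order is an $O(3)$--invariant polynomial, hence a sum of complete contractions~\cite{Weyl}. Every such contraction is a non--negative power of $q^2$ times one of the five structures in Eq.~\eqref{eq:form}. This proves the claim. The individual terms in Eq.~\eqref{eq:invert} generally have poles at $q=0$, and their cancellation is what ties the three sectors together.

The static couplings are
\begin{equation}
G_I(q)=q^2g_I(0,q),\qquad I=\Phi,\Psi,P,V,T .
\end{equation}
They exist by Assumption~4. Static dust produces $h_{00}=-2\Phi$ and $h_{ij}=-2\Psi\delta_{ij}$ with
\begin{equation}
q^2\Phi=-4\pi G_\Phi\rho,\qquad q^2\Psi=-4\pi G_\Psi\rho .
\end{equation}
A stationary current gives $q^2h_{0i}=-16\pi G_Vj_i$, and a static transverse traceless stress gives $q^2h_{ab}=16\pi G_Tt_{ab}$. The coupling $G_P$ acts between transverse pressures. Also, $\cG(\eta)=\eta^2g_T(i\eta,0)$. In General Relativity $G_P=0$ and the other five quantities equal $G$.

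\subsection{Sum rules}

Fix $\kappa>0$ and $0<s<1$, and consider the curve
\begin{equation}
q^2=\kappa^2+s\,\omega^2,\qquad\im\omega>0 .
\label{eq:curve}
\end{equation}
It lies in the tube, because
\begin{equation}
2(\im q)^2=|q^2|-\operatorname{Re}q^2\le2s(\im\omega)^2 .
\end{equation}
The variable $u$ maps it one--to--one onto the Riemann sphere cut along $[0,1/s]$. The static point $(0,\kappa)$ is approached as $u\uparrow0$. The homogeneous point $(i\kappa/\sqrt s,0)$ is $u=\infty$.

For a finite measure $\mu$ on $(0,1/s)$, define
\begin{equation}
\mathcal C[\mu](u)=\int\frac{y\,d\mu(y)}{y-u}.
\end{equation}
The variable $y$ is a squared phase velocity. The following lemma is proved in Appendices~A and~B.

\begin{lemma}\label{lem:disp}
Under Assumptions 1--5:

(i) $\im(\omega g_T)\ge0$ throughout the tube, and $\cG$ is non--negative and non--decreasing.

(ii) On the curve \eqref{eq:curve},
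\begin{equation}
q^2A_n=\mathcal C[\mu_n](u)+P_n(u),\qquad n=0,1,2 .
\label{eq:disp}
\end{equation}
Here the $P_n$ are polynomials, $\mu_2$ and $\mu_1$ are finite non--negative measures on $(0,1/s)$, and $\mu_0$ is a finite positive semidefinite matrix measure on that interval.
\end{lemma}

Positivity says nothing about the polynomials, but regularity at $q=0$ eliminates them. Insert Eq.~\eqref{eq:disp} into Eq.~\eqref{eq:invert} and use
\begin{equation}
u\,\mathcal C[\mu]=\mathcal C[y\mu]-\int y\,d\mu .
\end{equation}
Up to polynomials in $u$, this gives
\begin{gather}
q^2g_T=\mathcal C[\mu_2],\qquad q^2g_V=\mathcal C[y\mu_2-\mu_1],\nonumber\\
q^2g_\Phi=\mathcal C[y^2\mu_2-4y\mu_1+\mu_0^{11}],\nonumber\\
q^2g_\Psi=\mathcal C[y\mu_2+\mu_0^{12}],\qquad q^2g_P=\mathcal C[\mu_0^{22}].
\label{eq:rep}
\end{gather}
As $u\to\infty$ we have $q^2\to0$ while the form factors stay finite, so the left sides vanish. The transforms $\mathcal C$ vanish too. The omitted polynomials are therefore zero, and Eq.~\eqref{eq:rep} is exact.

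Write $\cG_s=\cG(\kappa/\sqrt s)$. This is the limit of $-\omega^2g_T=-u\,\mathcal C[\mu_2]$ as $u\to\infty$. Combining that limit with $u\uparrow0$ in Eq.~\eqref{eq:rep} gives six sum rules for the couplings at wavenumber $\kappa$:
\begin{subequations}\label{eq:sum}
\begin{align}
G_T&=\int d\mu_2,\\
\cG_s&=\int y\,d\mu_2,\\
G_V&=\cG_s-\int d\mu_1,\label{eq:sumV}\\
G_\Phi&=\int y^2d\mu_2-4\int y\,d\mu_1+\int d\mu_0^{11},\label{eq:sumPhi}\\
G_\Psi&=\cG_s+\int d\mu_0^{12},\\
G_P&=\int d\mu_0^{22}.
\end{align}
\end{subequations}
All three helicities contribute to the Newtonian coupling. Only helicity one contributes with a negative sign.

\section{Lorentzian Endpoint and Effective Couplings}

\begin{theorem}\label{thm:main}
Fix $q>0$. Real numbers $\cG$, $G_T$, $G_V$, $G_\Phi$, $G_\Psi$, $G_P$ are the values at $q$ of the couplings of an admissible response if and only if
\begin{equation}
0<\cG\le G_T,\qquad G_V\le\cG,
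\label{eq:main1}
\end{equation}
and the matrix
\begin{equation}
S=\begin{pmatrix}\Delta&G_\Psi-\cG\\ G_\Psi-\cG&G_P\end{pmatrix}
\label{eq:main2}
\end{equation}
is positive semidefinite, where
\begin{equation}
\Delta=G_\Phi-\frac{\cG^2}{G_T}+4(\cG-G_V).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Necessity.} Use Eq.~\eqref{eq:sum} with $\kappa$ equal to the given wavenumber. Lemma~\ref{lem:disp} gives $\cG_s\ge G>0$. Since $y<1/s$, the first three sum rules give $\cG_s\le G_T/s$ and $G_V\le\cG_s$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:sumV} give
\begin{equation}
\int y^2d\mu_2\ge\frac{\cG_s^2}{G_T},\qquad
\int y\,d\mu_1\le\frac{\cG_s-G_V}{s}.
\end{equation}
Equation~\eqref{eq:sumPhi} then implies
\begin{equation}
G_\Phi-\frac{\cG_s^2}{G_T}+\frac4s(\cG_s-G_V)\ge\int d\mu_0^{11}.
\end{equation}
The matrix $\int d\mu_0$ is positive semidefinite, and it stays so when its first diagonal entry is raised to the left side above. Now let $s\to1$. The static couplings do not depend on $s$, and $\cG$ is continuous. This gives Eq.~\eqref{eq:main1} and $S\ge0$.

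\emph{Sufficiency.} We build kernels from Eq.~\eqref{eq:form}, reading $\rho$, $j_i$ and $T_{ij}$ as independent components. Fix $M>0$ and let $Y=1/(p^2+M^2)$. We use four blocks, in which unlisted form factors vanish and $w\ge0$.

(a) A graviton of speed $0<c\le1$:
\begin{equation*}
g_T=\frac{w}{c^2q^2-\omega^2},\quad g_V=g_\Psi=c^2g_T,\quad g_\Phi=c^4g_T .
\end{equation*}

(b) A vector: $g_V=-wY$ and $g_\Phi=-4wY$.

(c) Two scalars: $(g_\Phi,g_\Psi,g_P)=(w_{11},w_{12},w_{22})Y$, where the symmetric matrix $(w_{mn})$ is positive semidefinite.

(d) A massive tensor: all five form factors equal $wY$.

Each block is a constant tensor times a retarded wave or Klein--Gordon propagator, so it obeys Assumptions 1, 2, 4 and~5. In Fourier space,
\begin{equation}
W=8\pi\int\frac{d^4p}{(2\pi)^4}\;\omega\,\im\big(\overline T\cdot K\cdot T\big).
\end{equation}
For each propagator, $\omega$ times its imaginary part is a positive measure on the mass shell. Assumption~3 therefore holds if the coefficients of the propagator in $A_2$, $A_1$ and $A_0$ are non--negative on that shell.

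We read these coefficients from Eq.~\eqref{eq:A}. For (a) the shell is $u=c^2$, and they are $w$, $0$ and $0$. For the other blocks the shell has $u>1$. For (b) they are $0$, $w$ and $\operatorname{diag}(4w(u-1),0)$. For (c) they are $0$, $0$ and $(w_{mn})$. For (d) they are $w$, $w(u-1)$ and
\begin{equation}
w\begin{pmatrix}(u-1)(3u-1)&\;1-u\\1-u&1\end{pmatrix},
\end{equation}
whose determinant is $2w^2u(u-1)$. All of these are non--negative. Hence any sum of blocks that contains (a) with $w>0$ is admissible.

Given the six numbers, put $\Lambda=1+M^2/q^2$. Take (a) with $w=\cG$ and $c^2=\cG/G_T$. Add (b) with $w=\Lambda(\cG-G_V)$ and (c) with $(w_{mn})=\Lambda S$. Since $q^2Y=1/\Lambda$ at $\omega=0$, the sum has the prescribed couplings at $q$.
\end{proof}

Thus, at any one wavenumber, every admissible endpoint has the static response of one graviton, one vector and two scalars. As a check, quasi--static Horndeski theories have $G_\Phi=G(c_T^2+\beta_\xi^2)$ and $G_\Psi=G(1+\beta_B\beta_\xi)$, where $c_T$ is the tensor speed and $\beta_\xi,\beta_B$ are scalar couplings~\cite{Gleyzes}. This is the form that the theorem gives for $G_V=\cG=G$, $G_T=G/c_T^2$ and $S$ of rank one.

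Eliminating $\cG$, $G_\Psi$ and $G_P$ leaves three linear inequalities.

\begin{corollary}\label{cor:three}
Every admissible response obeys, at every $q>0$,
\begin{equation}
G_T\ge G,\qquad G_V\le G_T,\qquad G_\Phi\ge4G_V-3G_T ,
\label{eq:three}
\end{equation}
and hence Eq.~\eqref{eq:screen}. Conversely, given $G>0$ and $q>0$, every triple obeying Eq.~\eqref{eq:three} is attained by an admissible response that reduces at long wavelengths to General Relativity with Newton constant $G$.
\end{corollary}

\begin{proof}
The first two inequalities follow from Eq.~\eqref{eq:main1} and $\cG\ge G$. The third follows from the identity
\begin{equation}
G_\Phi-4G_V+3G_T=\Delta+\frac{(G_T-\cG)(3G_T-\cG)}{G_T}.
\label{eq:identity}
\end{equation}
Adding the first and third gives Eq.~\eqref{eq:screen}.

For the converse, take (a) with $c=1$ and $w=G$. Add (d) with $w=\Lambda(G_T-G)$, (b) with $w=\Lambda(G_T-G_V)$, and (c) with $w_{11}=\Lambda(G_\Phi-4G_V+3G_T)$ as its only nonzero entry.
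\end{proof}

\section{Propagating Modes, Ghosts and Causality}

\subsection{Covariant metric actions}

Any covariant, parity--even metric action expanded about Minkowski space gives a form $X$ built from $T_{\mu\nu}T^{\mu\nu}$ and $(T^\mu{}_\mu)^2$. Hence $G_V=G_T$ to all orders in derivatives. Corollary~\ref{cor:three} gives
\begin{equation}
G_V(q)=G_T(q)\quad\Longrightarrow\quad G_\Phi(q)\ge G .
\label{eq:nogo}
\end{equation}
The operator $D_\ell$ requires $G_\Phi=G/(1+\ell^2q^2)<G$. It therefore cannot govern the Newtonian potential of an admissible response in the universality class of Ref.~\cite{Nowak}.

The hypothesis of Eq.~\eqref{eq:nogo} is a single equality between static couplings at a single wavenumber. Dropping higher time derivatives leaves that equality intact, as does any other change that vanishes at $\omega=0$. No such change can make a screened response admissible, whatever its constraint structure.

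The disagreement with Ref.~\cite{Nowak} can be traced to its identification of $\Phi$ with the metric trace. For the Lagrangian $\frac12ZR+aR^2+bR_{\mu\nu}R^{\mu\nu}$ used there, Stelle's solution~\cite{Stelle} is
\begin{equation}
\frac{G_\Phi}{G}=\frac{4/3}{1+q^2/M_2^2}-\frac{1/3}{1+q^2/M_0^2},
\end{equation}
with $M_2^2=-Z/(2b)$ and $M_0^2=Z/[4(3a+b)]$. The trace coupling alone ($b=0$, $a>0$) strengthens gravity. Screening comes from the massive spin--two ghost.

\subsection{Screening requires a new channel of emission}

One might still hope to screen gravity by breaking boosts in the scalar sector alone. This is impossible if long gravitational waves are luminal. In block (a) the squared wave speed is $G/G_T$, so we express luminality as $G_T(q)\to G$ for $q\to0$.

\begin{theorem}\label{thm:pole}
Let an admissible response have $G_T(q)\to G$ as $q\to0$. Then, throughout the tube,
\begin{equation}
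\im\Big[\omega\Big(g_T-\frac{G}{p^2}\Big)\Big]\ge0 .
\label{eq:detach}
\end{equation}
If in addition plane--symmetric sources of helicity one do no net work, then $g_T=G/p^2$, and $G_V(q)=G\le G_\Phi(q)$ for all $q>0$.
\end{theorem}

Equation~\eqref{eq:detach} says that the tensor spectral weight contains the full Einstein pole at every wavelength. For an analytic dispersion branch, it is known that luminality at long wavelengths forbids corrections to $\omega=q$~\cite{Heller}. Here no such branch is assumed, and the residue is bounded as well.

\begin{proof}
On the curve \eqref{eq:curve} with $\omega=i\eta$, the function $g_T$ is non--increasing in $\eta$ by Eq.~\eqref{eq:stieltjes}. Compare a point with the static and homogeneous points, and let $s\to1$. For $\eta,q>0$ and $\kappa^2=\eta^2+q^2$, this gives
\begin{equation}
\cG(\kappa)\le\kappa^2g_T(i\eta,q)\le G_T(\kappa).
\end{equation}
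Both bounds tend to $G$ as $\kappa\to0$. So the functions $\lambda^2\omega\,g_T(\lambda\omega,\lambda q)$ tend to $G\omega/p^2$ as $\lambda\downarrow0$, for imaginary $\omega$ and positive $q$. They have non--negative imaginary part by Lemma~\ref{lem:disp}, so they form a normal family. By the identity theorem they converge locally uniformly in the whole tube.

The variables $z_\pm=-1/(\omega\pm q)$ map the tube onto a product of two upper half--planes. In them, $G\omega/p^2$ is the linear function $L(z)=G(z_++z_-)/2$. For $F(z)=\omega g_T$ we have just shown that $F(rz)/r\to L(z)$ locally uniformly as $r\to\infty$.

We now apply the standard growth estimate for functions with positive imaginary part~\cite{Vladimirov}. Write $z=z'+iz''$ with $z',z''$ real, and let $\phi(\zeta)=F(z'+\zeta z'')$. Then $\im\phi\ge0$ for $\im\zeta>0$, and $\phi(ir)/(ir)\to L(z'')$. Thus $L(z'')$ is the coefficient of $\zeta$ in the Herglotz representation of $\phi$. It follows that $\im\phi(i)\ge L(z'')$, which is Eq.~\eqref{eq:detach}.

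Suppose helicity--one sources do no work. The proof of Lemma~\ref{lem:disp} then applies to both $A_1$ and $-A_1$, so $\mu_1=0$. Equation~\eqref{eq:sumV} gives $G_V(\kappa)=\cG(\kappa/\sqrt s)$ for all $\kappa$ and $s$. Hence $\cG$ is constant and $G_V=\cG=G$. The function in brackets in Eq.~\eqref{eq:detach} now vanishes at the interior points $(i\eta,0)$. By the open mapping theorem it vanishes identically. Thus $G_T=G$, and $\Delta\ge0$ becomes $G_\Phi\ge G$.
\end{proof}

\subsection{A ghost--free screened d'Alembertian}

Theorem~\ref{thm:pole} indicates what must be added. Repulsion by a vector partner of the graviton is an old idea~\cite{Scherk,Moffat}. We couple a Proca field $B_\mu$, with field strength $B_{\mu\nu}$, to the conserved energy current of a preferred frame:
\begin{align}
\mathcal L={}&\mathcal L^{(2)}_{\rm EH}[\gamma]-\frac14B_{\mu\nu}B^{\mu\nu}-\frac{1}{2\ell^2}B_\mu B^\mu\nonumber\\
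&+\frac12\gamma_{\mu\nu}T^{\mu\nu}+e\,B_\mu T^{\mu0},\qquad e^2=4\pi G .
\label{eq:model}
\end{align}
Here $\mathcal L^{(2)}_{\rm EH}$ is the linearised Einstein--Hilbert Lagrangian. There are five propagating modes, all of positive energy. All matter couples to one metric perturbation,
\begin{equation}
h_{00}=\gamma_{00}+2eB_0,\quad h_{0i}=\gamma_{0i}+eB_i,\quad h_{ij}=\gamma_{ij}.
\end{equation}

Conservation of $T^{\mu0}$ gives $\partial^\mu B_\mu=0$, and so $B_\mu=e(-\rho,j_i)/(p^2+\ell^{-2})$. The response is therefore block (a) with $c=1$ and $w=G$, plus block (b) with $M=1/\ell$ and $w=G/4$. It is admissible, and
\begin{gather}
g_\Phi=\frac{G}{p^2(1+\ell^2p^2)},\qquad
g_V=\frac{G}{p^2}-\frac{G/4}{p^2+\ell^{-2}},\nonumber\\
g_T=g_\Psi=\frac{G}{p^2},\qquad g_P=0 .
\label{eq:modelg}
\end{gather}
With $\gamma$ in de Donder gauge, $\Phi=-h_{00}/2$ obeys
\begin{equation}
D_\ell\Phi=4\pi G\,\big[\rho+(1-\ell^2\Box)\theta\big]
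\end{equation}
at all frequencies, with no quasi--static approximation.

The massive pole of $g_\Phi$ has negative residue but is not a ghost. A time--dependent density is accompanied by a current, and the work done is governed by $A_0^{11}$. Its residue is $G(u-1)>0$.

\section{The static Green's functions}

For a point mass $m$, Eq.~\eqref{eq:modelg} gives
\begin{equation}
\Phi=-Gm\,\frac{1-e^{-r/\ell}}{r},\qquad\Psi=-\frac{Gm}{r}.
\label{eq:green1}
\end{equation}
A stationary current produces
\begin{equation}
h_{0i}=-4G\,\frac{1-\frac14e^{-r/\ell}}{r}*j_i .
\label{eq:green2}
\end{equation}
The Newtonian potential is that of Ref.~\cite{Nowak}. All three potentials take their Einstein form as $\ell\to0$.

These Green's functions are optimal, and uniquely so. By Eq.~\eqref{eq:screen}, any admissible response with this $\Phi$ obeys
\begin{equation}
G_T-G_V\ge\frac G4\,\frac{\ell^2q^2}{1+\ell^2q^2}.
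\end{equation}
The model attains equality at every $q$. Conversely, Eq.~\eqref{eq:identity} shows that equality forces $G_T=\cG=G$ and $\Delta=0$. Positivity of $S$ then forces $G_\Psi=G$. So every admissible response that screens in this way with the smallest possible $G_T-G_V$ has the potentials \eqref{eq:green1} and \eqref{eq:green2}.

There is also a bound that does not depend on the screening profile. A Gaussian source with $|\rho(q)|^2=m^2e^{-r_0^2q^2}$ has binding energy
\begin{equation}
-\frac12\int d^3x\,\rho\,\Phi=\frac{m^2}{\pi}\int_0^\infty dq\;G_\Phi(q)\,e^{-r_0^2q^2}.
\end{equation}
If this stays finite as $r_0\to0$, then $\liminf_{q\to\infty}G_\Phi\le0$. Equation~\eqref{eq:three} gives $G_V/G_T\le\frac34+G_\Phi/(4G_T)$ with $G_T\ge G$. A finite self--energy therefore requires
\begin{equation}
\liminf_{q\to\infty}\frac{G_V(q)}{G_T(q)}\le\frac34 .
\end{equation}
The model \eqref{eq:model} attains $3/4$, with binding energy $Gm^2/(2\ell)$.

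\section{Discussion and Conclusions}

We have determined the exact range of the static weak--field couplings of gravity at a given wavenumber, for causal and ghost--free responses that decay at high frequency. Compared with Ref.~\cite{Nowak}, the result covers the whole metric. It needs no derivative expansion, no truncation and no hypothesis about the stability of a truncation. The screened d'Alembertian is not a universal endpoint, and it is inadmissible for covariant metric actions. It does have an exact ghost--free realisation. This requires a mismatch between the gravitomagnetic and tensor couplings, whose minimum size we have found.

Compared with the spectral argument of Ref.~\cite{DFG}, the result does not need Lorentz invariance. When that symmetry holds at all frequencies, the spectral representation gives the stronger relation $G_\Phi-G\ge\frac43(G_T-G)$. Corollary~\ref{cor:three} shows that, from the static equality $G_V=G_T$ alone, the best possible coefficient is $1$.

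The inequalities can be tested on any computed FRG endpoint, including one obtained with a foliation or a spatial regulator. They also single out a monotone running coupling, $\cG$, which lies between $G_V$ and $G_T$. In particular, $G_V(q_1)\le G_T(q_2)$ whenever $q_1\le q_2$.

The analysis has limitations. We have not integrated a flow, and we do not predict $\ell$. Assumption~3 concerns the physical response to conserved sources. A gauge--fixed propagator containing graviton loops need not have positive spectral weight~\cite{Knorr}, so a violation of our bounds by such a propagator does not by itself prove that the theory has a ghost. The converse in Theorem~\ref{thm:main} holds at one wavenumber at a time, and we have not characterised the couplings as functions of $q$. Finally, everything is linear about flat space. We make no claim that the model \eqref{eq:model} has a nonlinear completion. That question and the extension to cosmological backgrounds remain open.

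\appendix

\section{Positivity along complex curves}

Let $A$ denote $A_2$, $A_1$, or $\xi^{\mathsf T}A_0\xi$ for some $\xi\in\mathbb R^2$. We show that, on the curve \eqref{eq:curve}, the boundary distribution of $\im(\omega A)$ is non--negative for real $\omega\ne0$. We show the same for $A_2$ on the lines
\begin{equation}
q=\kappa+v\omega,\qquad\kappa\in\mathbb R\setminus\{0\},\quad-1<v<1 .
\label{eq:lines}
\end{equation}

\subsection{Plane sources}

For any smooth, compactly supported, symmetric $Q_{ij}$, the source
\begin{equation}
T_{ij}=\partial_t^2Q_{ij},\quad j_i=-\partial_t\partial_jQ_{ij},\quad\rho=\partial_i\partial_jQ_{ij}
\end{equation}
is conserved. Take $Q_{ij}=\chi(x_1/L,x_2/L)\,Q^0_{ij}(t,x_3)$ with $\int\chi^2=1$. The work $W$ is the pairing of derivatives of $K$ with the autocorrelation of $Q$. After division by $L^2$, this autocorrelation converges to that of $Q^0$ as $L\to\infty$, smoothly on compact sets. Its support meets the light cone within a fixed compact set. Hence $W/L^2$ converges to the work per unit area of the plane source built from $Q^0$, which is therefore non--negative.

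Up to a positive factor, $A$ is the value of $X$ on a source with fixed real $t_{ab}$, or $j_a$, or $(\rho,\theta)$. For such a source, $q^2T_{ij}$ is a real homogeneous quadratic polynomial in $(\omega,q)$. Choose $Q^0_{ij}$ with Fourier transform $q^nT_{ij}\hat f$, where $f(t,x_3)$ is a real test function. We take $n=0$ for $A_2$ and $n=2$ otherwise. Then
\begin{equation}
\int d\omega\,dq\;|\hat f|^2\,\im H\ge0,\qquad H=\omega^5q^{2n}A .
\end{equation}
Reality of $K$ makes $\im H$ even under $(\omega,q)\to(-\omega,-q)$, so the inequality extends to complex $f$. By the Bochner--Schwartz theorem, $\im H$ is a non--negative measure on $\mathbb R^2$.

\subsection{Restriction to a curve}

The function $H$ is a combination of components of $K$ with polynomial coefficients. It is therefore holomorphic in the tube and obeys a bound of the form \eqref{eq:tempered}. Convolve it in the real directions with a smooth, non--negative bump of unit integral and width $\epsilon$, even in $q$. The result $H_\epsilon$ is even in $q$ and obeys the same type of bound, uniformly in $\epsilon\le1$. It is continuous up to the real plane within each region $|\im q|\le v\im\omega$ with $v<1$. On the real plane, $\im H_\epsilon\ge0$.

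On either type of curve, $q$ is real when $\omega$ is real. So the restriction of $H_\epsilon$ is holomorphic for $\im\omega>0$ and has non--negative imaginary part on the real axis. As $\epsilon\to0$, these restrictions converge locally uniformly to that of $H$, under a common bound $C(1+|\omega|)^N(\im\omega)^{-N'}$ with integer $N'$.

Their $(N'+2)$--fold primitives therefore converge locally uniformly up to the real axis. Differentiating, the boundary values converge as distributions. Thus $\im H\ge0$ on the boundary of the curve. The factor $\omega^4q^{2n}$ is analytic and positive there for $\omega\ne0$, and dividing by it proves the claim.

\section{The dispersion relation}

Appendix~A gives no information at $\omega=0$ or $\omega=\infty$. The next lemma supplies it. Positivity in the tube is known for scalar passive responses~\cite{Vladimirov,CLSZ}. We include a proof because these two points are excluded from our hypothesis.

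\subsection{Removing the two exceptional points}

\begin{lemma}\label{lem:herglotz}
Let $f$ be holomorphic for $\im\omega>0$, with $|f|\le C(1+|\omega|)^N(\im\omega)^{-N'}$. Suppose that the boundary distribution of $\im f$ is non--negative on $\mathbb R\setminus\{0\}$. Suppose also that $f(i\eta)=o(1/\eta)$ as $\eta\to0$ and $f(i\eta)=o(\eta)$ as $\eta\to\infty$. Then $\im f\ge0$.
\end{lemma}

\begin{proof}
Call a function $\phi$ of this growth \emph{positive at} $x_0\in\mathbb R$ if the boundary distribution of $\im\phi$ is non--negative near $x_0$. That distribution is then a measure, and the reflection principle gives
\begin{equation}
\phi(\omega)=\int\frac{d\sigma(x)}{x-\omega}+r(\omega).
\label{eq:local}
\end{equation}
Here $\sigma\ge0$ is finite with compact support, and $r$ is analytic near $x_0$ and real on the axis. In particular $\liminf_{\omega\to x_0}\im\phi\ge0$.

We first show that $f$ is positive at $0$. Its boundary distribution has some finite order $J$ near $0$. Let $2n>J$, and let $\varphi\ge0$ be a test function. Then $x^{2n}\varphi$ is a $C^J$ limit of non--negative test functions that vanish near $0$. Hence $\omega^{2n}f$ is positive at $0$.

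We now lower $n$ one step at a time. Suppose that $\omega^2\phi$ is positive at $0$ and that $\phi(i\eta)=o(1/\eta)$. Write $\omega^2\phi$ in the form \eqref{eq:local}, and take the imaginary part at $\omega=i\eta$. The left side is $o(\eta)$ and $\im r=O(\eta)$. So $\int d\sigma/(x^2+\eta^2)$ is bounded as $\eta\to0$. Thus $\sigma$ has no atom at $0$, and $x^{-2}\sigma$ is a finite measure. The identity
\begin{equation}
\frac1{\omega^2(x-\omega)}-\frac1{x^2(x-\omega)}=\frac{x+\omega}{\omega^2x^2}
\end{equation}
shows that $\phi-\int x^{-2}d\sigma/(x-\omega)$ is meromorphic at $0$ and real on the axis. It is $o(1/\eta)$ along the imaginary axis, so it has no pole. Hence $\phi$ is positive at $0$. After $n$ steps we conclude that $f$ is positive at $0$.

So $\liminf\im f\ge0$ at every real point. The function $f(-1/\omega)$ then satisfies the hypotheses of the lemma, and the same argument gives $\liminf\im f\ge0$ at infinity. The minimum principle for harmonic functions completes the proof.
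\end{proof}

If also $f(-\bar\omega)=-\overline{f(\omega)}$ and $f(i\eta)=o(\eta)$ at infinity, the Herglotz representation of a function with $\im f\ge0$ has an even measure and no constant or linear term. It then takes the form
\begin{equation}
\frac{f(\omega)}{\omega}=\int_{[0,\infty)}\frac{d\nu(x)}{x-\omega^2},\qquad\nu\ge0 .
\label{eq:stieltjes}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:disp}}

(i) On each line \eqref{eq:lines}, the function $f=\omega g_T$ satisfies the hypotheses of Lemma~\ref{lem:herglotz}, by Appendix~A and Assumptions 4 and~5. These lines cover a dense subset of the tube, so $\im(\omega g_T)\ge0$ everywhere in it. At $q=0$, reality of $K$ and Assumption~5 give Eq.~\eqref{eq:stieltjes}. Therefore
\begin{equation}
\cG(\eta)=\int\frac{\eta^2\,d\nu(x)}{x+\eta^2},
\end{equation}
which is non--negative and non--decreasing.

(ii) On the curve \eqref{eq:curve}, $A$ is a function of $\omega^2\in\mathbb C\setminus[0,\infty)$ that is real on the negative axis. By Eq.~\eqref{eq:A}, it is holomorphic except for a pole of order at most two at $q^2=0$. Remove the principal part:
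\begin{equation}
R=A-\frac{\alpha}{q^2}-\frac{\beta}{q^4},\qquad\alpha,\beta\in\mathbb R .
\end{equation}
For $A=A_2=g_T$ there is no pole, and $R=g_T$.

The subtracted terms are real and regular for real $\omega$, so they do not change the boundary imaginary part. By Assumption~4, $R$ is bounded as $\omega=i\eta\to0$. By Assumption~5, it vanishes as $\eta\to\infty$, where $u\to1/s$. Hence Lemma~\ref{lem:herglotz} applies to $f=\omega R$, and $R$ equals the right side of Eq.~\eqref{eq:stieltjes}. Boundedness at $\eta\to0$ shows that $\nu$ has no atom at $0$ and that $\int d\nu/x$ is finite.

Set $y=x/(\kappa^2+sx)\in(0,1/s)$, and let $\mu$ be the image of the finite measure $\kappa^2d\nu/x$ under this map. On the curve,
\begin{equation}
\frac{x}{x-\omega^2}=(1-su)\frac{y}{y-u},\qquad1-su=\frac{\kappa^2}{q^2}.
\end{equation}
It follows that
\begin{equation}
q^2A=\mathcal C[\mu](u)+\alpha+\frac{\beta}{\kappa^2}(1-su),
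\end{equation}
which is Eq.~\eqref{eq:disp} for $A_2$ and $A_1$.

By Stieltjes inversion, $\mu$ is unique and depends linearly on $A$. For $A=\xi^{\mathsf T}A_0\xi$ it is therefore a quadratic form $\xi^{\mathsf T}\mu_0\xi$ that is non--negative for every $\xi$. This defines the positive semidefinite matrix measure $\mu_0$ and completes the proof.

\end{document}
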